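\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quantitative adelic equidistribution by a truncated kernel]{A short proof of the quantitative adelic equidistribution of divisors on the projective line by truncating the chordal kernel}
\author{Claude}
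\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Okuyama's quantitative equidistribution theorem for divisors of small diagonal and small height on the projective line over a product formula field. The logarithmic chordal kernel has a bounded truncation which is a sum of squares. Expanding one value of the resulting quadratic form and applying the product formula gives the theorem. The proof needs no separability assumption, and it yields an explicit constant independent of the place.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field with an algebraic closure $\overline{k}$. The zeros of a non-constant binary form over $k$, counted with multiplicity, make up a divisor $\cZ=\sum_i m_i[z_i]$ on $\bP^1(\overline{k})$, where the $z_i$ are distinct. Following Okuyama \cite{Oku16}, we call $\cZ$ a $k$-{\itshape algebraic zeros divisor}. Its {\itshape normalized diagonal} is
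\begin{gather*}
 \theta(\cZ):=\frac{(\cZ\times\cZ)(\diag_{\bP^1(\overline{k})})}{(\deg\cZ)^2}
 =\frac{\sum_i m_i^2}{(\deg\cZ)^2}\in\Bigl[\frac{1}{\deg\cZ},1\Bigr].
\end{gather*}

The main theorem of \cite{Oku16} bounds the distance from $\cZ/\deg\cZ$ to an equilibrium measure in terms of $\theta(\cZ)$ and the height of $\cZ$. The purpose of this article is to prove that theorem by a shorter and more elementary argument.

\subsection{Heights over a product formula field}\label{sec:heights}
Let $k$ be a {\itshape product formula field}. Thus we are given a set $M_k$ of places, non-trivial absolute values $|\cdot|_v$ representing them, and integers $N_v\ge1$, such that for each $x\in k^*$ the sum $\sum_{v\in M_k}N_v\log|x|_v$ has finitely many non-zero terms and equals $0$. For each $v$, we embed $\overline{k}$ over $k$ in the completed algebraic closure $\bC_v$ of the completion of $k$ at $v$. At an infinite place, $\bC_v$ is $\bC$ with its usual absolute value. We view $\cZ$ as the measure $\sum_i m_i\delta_{z_i}$ on the Berkovich projective line $\sP^1(\bC_v)$. The local notions used below are recalled in Section \ref{sec:background}.

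An {\itshape adelic normalized weight} is a family $g=\{g_v:v\in M_k\}$ of normalized weights $g_v$ on $\sP^1(\bC_v)$ which vanish identically for all $v$ outside a finite set $E_g$. We write $\mu^g_v$ for the probability measure attached to $g_v$, and set $N_g:=\sum_{v\in E_g}N_v$. The family is {\itshape placewise H\"older continuous} if each $g_v$ is H\"older continuous for the small model metric $\sd_v$. As $E_g$ is finite and $\sd_v\le1$, we can then fix $\kappa\ge1$ and $H\ge0$ such that
\begin{gather}
 |g_v(\cS)-g_v(\cS')|\le H\cdot\sd_v(\cS,\cS')^{1/\kappa}\label{eq:holder}
\end{gather}
for all $v\in M_k$ and all $\cS,\cS'\in\sP^1(\bC_v)$.

Set $q_i:=(1,z_i)$ if $z_i\neq\infty$, and $q_i:=(0,1)$ if $z_i=\infty$. The $g$-{\itshape height} of $\cZ$ is
\begin{gather}
 h_g(\cZ):=\sum_{v\in M_k}N_v\sum_i\frac{m_i}{\deg\cZ}\bigl(g_v(z_i)+\log\|q_i\|_v\bigr).\label{eq:height}
\end{gather}
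This is the height of \cite{Oku16}, computed from the defining form of $\cZ$ whose dehomogenization is monic. The finite $z_i$ are roots of that monic polynomial, so $\|q_i\|_v=1$ for almost all $v$ and the sum is finite.

\subsection{Quantitative adelic equidistribution}
For divisors supported in the separable closure of $k$, and with $C$ depending on $v$, the next statement is Okuyama \cite[Theorem 1]{Oku16}. The case of Galois stable finite sets of algebraic numbers goes back to Favre--Rivera-Letelier \cite[Th\'eor\`eme 7]{FR06}.

\begin{mainth}\label{th:main}
Let $k$ be a product formula field and $g$ a placewise H\"older continuous adelic normalized weight. There is $C>0$ such that
\begin{multline}
 \left|\int_{\sP^1(\bC_v)}\phi\,\rd\Bigl(\frac{\cZ}{\deg\cZ}-\mu^g_v\Bigr)\right|\\
 \le C\cdot\max\{\Lip(\phi)_v,\langle\phi,\phi\rangle_v^{1/2}\}
 \sqrt{\max\{h_g(\cZ),\theta(\cZ)\log\deg\cZ\}}\label{eq:main}
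\end{multline}
for all $v\in M_k$, all $\phi\in C^1(\sP^1(\bC_v))$, and all $k$-algebraic zeros divisors $\cZ$ on $\bP^1(\overline{k})$ of degree $>1$.
\end{mainth}

\begin{remark}
The condition $\deg\cZ>1$ is not written in \cite{Oku16}, but it is needed there too. For the Weil height over $\bQ$ and $\cZ=[0]$, the right side of \eqref{eq:main} is $0$, although $\delta_0\neq\mu^g_v$.
\end{remark}

We obtain Theorem \ref{th:main} from a more precise estimate, which also covers degree one.

\begin{mainth}\label{th:explicit}
Let $k$ and $g$ be as in Theorem $\ref{th:main}$, and let $\cZ$ be any $k$-algebraic zeros divisor on $\bP^1(\overline{k})$. Set $\theta:=\theta(\cZ)$,
\begin{gather}
 R(\theta):=\theta\cdot(2H+2+\kappa\log\theta^{-1}),\label{eq:R}
\end{gather}
and $B:=2h_g(\cZ)+(N_g+1)R(\theta)$. Then $B\ge0$, and for all $v\in M_k$ and all $\phi\in C^1(\sP^1(\bC_v))$,
\begin{gather}
 \left|\int_{\sP^1(\bC_v)}\phi\,\rd\Bigl(\frac{\cZ}{\deg\cZ}-\mu^g_v\Bigr)\right|
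 \le\theta\Lip(\phi)_v+\sqrt{B\cdot\langle\phi,\phi\rangle_v}.\label{eq:explicit}
\end{gather}
\end{mainth}

\subsection{Relation to earlier proofs}
The proofs in \cite{FR06, Oku16} smear out each Dirac mass of $\cZ$. So do the later treatments of the local estimates by Okuyama \cite{Oku17} and, over $\bC$, by Gauthier--Vigny \cite{GV25}. On that route one estimates the mutual energy of two smeared masses, in several cases according to their position \cite[Lemma 3.2]{Oku16}. One then invokes the positivity of the energy and the Cauchy--Schwarz inequality for measures with continuous potentials, both established in \cite{FR06}. To allow multiplicities, \cite[\S5, \S11]{Oku16} also computes the Fekete sums exactly and proves that a modified discriminant lies in $k$.

Here the divisor is left as it is and the kernel is truncated. The truncated kernel lies below the original one pointwise, so there are no mutual energies to estimate and $\infty$ needs no special treatment. Its positivity is a sum of squares identity, valid for all signed measures, atoms included. One expansion (Lemma \ref{th:local}) then handles both the test function at $v$ and the lower bounds at the other places. We do not even use that $\mu^g_v$ solves the equilibrium problem. The arithmetic input is a single inequality (Lemma \ref{th:global}).

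The ingredients have precedents. Bounding a discrete energy from below by means of a bounded positive definite kernel is the method of Elkies \cite[Chapter VI, \S5]{Lang88} and Wagner \cite{Wagner90}, and Baker--Petsche \cite{BP05} applied Elkies' heat kernel version to small points on elliptic curves. For power series in the inner product as a tool for the logarithmic energy on the sphere, see Brauchart \cite{Brauchart}. The auxiliary measure $\beta_z$ in Lemma \ref{th:truncation} is the kernel of the Berezin transform over $\bC$, and is a chordal form of the regularization of \cite{FR06} otherwise. Perturbing the weight by a multiple of the test function is the variational principle of Szpiro--Ullmo--Zhang \cite{SUZ97}. The product formula is applied to a discriminant as in Bilu \cite{Bilu97} and \cite{FR06, Oku16}.

\subsection{Organization of this article}
Section \ref{sec:background} collects definitions and standard formulas. The truncated kernel is introduced in Section \ref{sec:truncation}. Section \ref{sec:estimates} contains one local and one global estimate, which are combined in Section \ref{sec:proofs}.

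\section{Background from potential theory}\label{sec:background}

Let $K$ be one of the fields $\bC_v$, and write $\bP^1=\bP^1(K)$ and $\sP^1=\sP^1(K)$. A reference for the non-archimedean material is Baker--Rumely \cite[Chapters 2--6 and 8]{BR10}, whose Laplacian has the opposite sign.

\subsection{The chordal kernel}
Give $K^2$ the Euclidean norm $\|\cdot\|$ if $K=\bC$, and the maximum norm otherwise. The chordal distance between points $z=p_1/p_0$ and $w=p_1'/p_0'$ of $\bP^1$ is
\begin{gather*}
 [z,w]:=\frac{|p\wedge p'|}{\|p\|\cdot\|p'\|},\quad\text{where }p\wedge p':=p_0p_1'-p_1p_0'.
\end{gather*}
Let $[\cS,\cS']_{\can}$ be its usual extension to $\sP^1$, the generalized Hsia kernel; for $K=\bC$ we have $\sP^1=\bP^1$ and there is nothing to extend. The {\itshape chordal kernel}
\begin{gather*}
 L(\cS,\cS'):=-\log[\cS,\cS']_{\can}\in[0,+\infty]
\end{gather*}
is symmetric and lower semicontinuous. The {\itshape small model metric} is
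\begin{gather*}
 \sd(\cS,\cS'):=[\cS,\cS']_{\can}-\tfrac12\bigl([\cS,\cS]_{\can}+[\cS',\cS']_{\can}\bigr)\le[\cS,\cS']_{\can},
\end{gather*}
and $\Lip(\phi)$ denotes the Lipschitz constant of $\phi$ for $\sd$.

For non-archimedean $K$, the space $\sP^1$ is a tree rooted at the Gauss point $\cS_{\can}$. Here $L(\cS,\cS')$ is the length, in the hyperbolic metric $\rho$, of the common part of the arcs from $\cS_{\can}$ to $\cS$ and to $\cS'$. Consequently $\sd$ is the path metric with line element $\frac12[\cS,\cS]_{\can}\rd\rho$.

For a kernel $A$ and signed Radon measures $\sigma,\tau$ on $\sP^1$, we write
\begin{gather*}
 A(\cS,\tau):=\int A(\cS,\cdot)\,\rd\tau\quad\text{and}\quad A(\sigma,\tau):=\int A\,\rd(\sigma\times\tau),
\end{gather*}
where $\sigma\times\tau$ is the Radon product.

\subsection{Weights}
Let $\Omega_{\can}$ be the Fubini--Study probability measure $\omega$ if $K=\bC$, and $\delta_{\cS_{\can}}$ otherwise. The Laplacian is normalized by $\Delta L(\cdot,\cS)=\Omega_{\can}-\delta_{\cS}$. A {\itshape continuous weight} is a continuous function $g$ on $\sP^1$ for which $\mu^g:=\Omega_{\can}+\Delta g$ is a probability Radon measure. The Riesz representation of $g$ says that
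\begin{gather}
 g+L(\cdot,\mu^g)\text{ is constant on }\sP^1.\label{eq:riesz}
\end{gather}
The weight is {\itshape normalized} if the supremum $V_g$ of $-L(\nu,\nu)-2\int g\,\rd\nu$ over all probability Radon measures $\nu$ is $0$. Of this condition we only use the instance
\begin{gather}
 -L(\mu^g,\mu^g)-2\int g\,\rd\mu^g\le0.\label{eq:normalized}
\end{gather}

\subsection{Test functions}\label{sec:test}
For $K=\bC$, the class $C^1(\sP^1)$ has its usual meaning and $\langle\phi,\phi\rangle:=\frac1{2\pi}\int_{\bC}|\nabla\phi|^2\rd x\,\rd y$. For non-archimedean $K$, it consists of the continuous functions $\phi$ which are locally constant off some finite tree $\cT\subset\sP^1\setminus\bP^1$ and continuously differentiable for $\rho$ on each edge of $\cT$, and $\langle\phi,\phi\rangle:=\int_{\cT}(\phi')^2\rd\rho$.

Call $\phi$ {\itshape smooth} if it is of class $C^\infty$ in the first case, and if $\cT$ can be subdivided into finitely many edges on which $\phi$ is affine in the second. Then $|\Delta\phi|$ is dominated by a multiple of $\omega$, or is carried by finitely many points of $\sP^1\setminus\bP^1$, so $L(\cdot,|\Delta\phi|)$ is bounded. The Riesz representation and integration by parts give
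\begin{gather}
 \phi+L(\cdot,\Delta\phi)\text{ is constant},\qquad
 L(\Delta\phi,\Delta\phi)=-\int\phi\,\Delta\phi=\langle\phi,\phi\rangle.\label{eq:green}
\end{gather}

Every $\phi\in C^1(\sP^1)$ is a uniform limit of smooth functions $\phi_n$ such that $\Lip(\phi_n)\to\Lip(\phi)$ and $\langle\phi_n,\phi_n\rangle\to\langle\phi,\phi\rangle$. For $K=\bC$, approximate in the $C^1$ norm. Otherwise, interpolate $\phi$ affinely on finer and finer subdivisions of $\cT$. Then $\phi_n'\to\phi'$ uniformly, which suffices because $[\cS,\cS]_{\can}$ is bounded away from $0$ on $\cT$.

\section{Truncation of the chordal kernel}\label{sec:truncation}

We start from the expansions
\begin{gather}
 L=\int_0^\infty\mathbf{1}_{\{L>s\}}\,\rd s\qquad\text{and}\qquad
 L(z,w)=\sum_{j=1}^\infty\frac{(1-[z,w]^2)^j}{2j},\label{eq:expansions}
\end{gather}
using the first for non-archimedean $K$ and the second for $K=\bC$. For $\epsilon\in(0,1]$, define $L_\epsilon$ by stopping the integral at $s=\log\epsilon^{-1}$, or the series at $j=n:=\lfloor\epsilon^{-2}\rfloor$. Since $\sum_{j=1}^n1/j\le1+\log n$, in both cases
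\begin{gather}
 0\le L_\epsilon\le\min\{L,\,1+\log\epsilon^{-1}\}.\label{eq:minorant}
\end{gather}

\begin{lemma}\label{th:truncation}
$(i)$ Every signed Radon measure $\sigma$ on $\sP^1$ satisfies $L_\epsilon(\sigma,\sigma)\ge0$. If $L(|\sigma|,|\sigma|)<\infty$, then also $L_\epsilon(\sigma,\sigma)\le L(\sigma,\sigma)$.

$(ii)$ For every $z\in\bP^1$, there are a probability Radon measure $\beta_z$ on $\sP^1$ and a constant $c\in[0,\epsilon^2/2]$ such that
\begin{gather*}
 L_\epsilon(z,\cdot)=L(\cdot,\beta_z)-c\quad\text{and}\quad\int\sd(z,\cdot)\,\rd\beta_z\le\epsilon.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of $(i)$]
By Fubini's theorem, it is enough to see that each term in \eqref{eq:expansions} has a non-negative integral against $\sigma\times\sigma$.

For non-archimedean $K$, the relation $L(\cS,\cS')>s$ is symmetric and transitive, so $\{L>s\}=\bigcup_U U\times U$ for a family of disjoint open sets $U$. A Radon measure is additive over any disjoint family of open sets, so the integral is $\sum_U\sigma(U)^2$.

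For $K=\bC$, Lagrange's identity gives $1-[z,w]^2=\sum_{a,b\in\{0,1\}}f_{ab}(z)\overline{f_{ab}(w)}$, where $f_{ab}(p_1/p_0):=p_a\overline{p_b}/\|p\|^2$. Hence $(1-[z,w]^2)^j$ is a finite sum of products $f(z)\overline{f(w)}$ with $f$ continuous, and each of them has the integral $|\int f\,\rd\sigma|^2$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
For non-archimedean $K$, let $z_\epsilon$ be the point on the arc from $\cS_{\can}$ to $z$ with $\rho(\cS_{\can},z_\epsilon)=\log\epsilon^{-1}$. Then $L(\cdot,z_\epsilon)=\min\{L(z,\cdot),\log\epsilon^{-1}\}=L_\epsilon(z,\cdot)$ and $[z,z_\epsilon]_{\can}=\epsilon$. Take $\beta_z:=\delta_{z_\epsilon}$ and $c:=0$.

For $K=\bC$, rotate the sphere so that $z=0$. The function $t(w):=1-[0,w]^2=1/(1+|w|^2)$ is uniformly distributed on $[0,1]$ under $\omega$. Take $\beta_z:=(n+1)t^n\omega$. Then $\int[0,\cdot]^2\rd\beta_z=1/(n+2)\le\epsilon^2$, which gives the asserted inequality. Differentiation gives
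\begin{gather*}
 \Delta\Bigl(\frac{t^j}{2j}\Bigr)=\bigl(jt^{j-1}-(j+1)t^j\bigr)\omega,
\end{gather*}
and the sum over $1\le j\le n$ telescopes to $\Delta L_\epsilon(0,\cdot)=\omega-\beta_z=\Delta L(\cdot,\beta_z)$. So the continuous function $L(\cdot,\beta_z)-L_\epsilon(0,\cdot)$ is a constant $c$. Integrate it against $\omega$. As $L(\cdot,\omega)$ is constant by rotation invariance, we get
\begin{gather*}
 c=L(0,\omega)-L_\epsilon(0,\omega)=\sum_{j>n}\frac1{2j(j+1)}=\frac1{2(n+1)}\le\frac{\epsilon^2}2.\qedhere
\end{gather*}
\end{proof}

\section{Estimates of discrete energies}\label{sec:estimates}

Let $\nu=\sum_ia_i\delta_{z_i}$ be a probability measure carried by finitely many distinct points $z_i\in\bP^1$. Its {\itshape discrete energy} for a continuous weight $g$ on $\sP^1$ is
\begin{gather*}
 I_g(\nu):=\sum_{i\neq j}a_ia_jL(z_i,z_j)+2\int g\,\rd\nu.
\end{gather*}
Sums and products over $i\neq j$ are taken over ordered pairs.

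\subsection{Local estimate}

\begin{lemma}\label{th:local}
Let $g$ be a normalized weight on $\sP^1$ satisfying the H\"older condition \eqref{eq:holder}. Set $\theta:=\sum_ia_i^2$, and define $R(\theta)$ by \eqref{eq:R}. Then for every smooth $\phi$,
\begin{gather*}
 2\int\phi\,\rd(\mu^g-\nu)\le I_g(\nu)+R(\theta)+2\theta\Lip(\phi)+\langle\phi,\phi\rangle.
\end{gather*}
In particular, taking $\phi=0$, we have $I_g(\nu)+R(\theta)\ge0$.
\end{lemma}

\begin{proof}
Set $\epsilon:=\theta^\kappa\le\theta$, $\mu:=\mu^g$, and $\lambda:=\mu+\Delta\phi$. The signed measure $\lambda$ has total mass $1$. By \eqref{eq:riesz} and \S\ref{sec:test}, $L(\cdot,|\lambda|)$ is bounded, which justifies the uses of Fubini's theorem below, and
\begin{gather}
 L(\cdot,\lambda)=\text{const}-g-\phi.\label{eq:lambda}
\end{gather}
By Lemma \ref{th:truncation}(i), applied first to $\nu-\lambda$ and then to $\lambda$,
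\begin{gather}
 0\le L_\epsilon(\nu-\lambda,\nu-\lambda)\le L_\epsilon(\nu,\nu)-2L_\epsilon(\nu,\lambda)+L(\lambda,\lambda).\label{eq:square}
\end{gather}
For the first term on the right, \eqref{eq:minorant} gives
\begin{gather*}
 L_\epsilon(\nu,\nu)\le\sum_{i\neq j}a_ia_jL(z_i,z_j)+\theta(1+\kappa\log\theta^{-1}).
\end{gather*}
For the second, Lemma \ref{th:truncation}(ii), \eqref{eq:lambda}, and Jensen's inequality give, for every $z\in\bP^1$,
\begin{align*}
 L(z,\lambda)-L_\epsilon(z,\lambda)&=\int(g+\phi)\,\rd(\beta_z-\delta_z)+c\\
 &\le H\epsilon^{1/\kappa}+\Lip(\phi)\epsilon+\tfrac12\epsilon^2
 \le\theta\bigl(H+\Lip(\phi)+\tfrac12\bigr).
\end{align*}
Thus \eqref{eq:square} becomes
\begin{gather*}
 0\le\sum_{i\neq j}a_ia_jL(z_i,z_j)+R(\theta)+2\theta\Lip(\phi)+L(\lambda,\lambda)-2L(\nu,\lambda).
\end{gather*}
It remains to note that, by bilinearity, \eqref{eq:green}, \eqref{eq:lambda}, and \eqref{eq:normalized},
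\begin{align*}
 L(\lambda,\lambda)-2L(\nu,\lambda)
 &=L(\Delta\phi,\Delta\phi)-L(\mu,\mu)-2L(\nu-\mu,\lambda)\\
 &=\langle\phi,\phi\rangle-L(\mu,\mu)+2\int(g+\phi)\,\rd(\nu-\mu)\\
 &\le\langle\phi,\phi\rangle+2\int g\,\rd\nu+2\int\phi\,\rd(\nu-\mu).\qedhere
\end{align*}
\end{proof}

\subsection{Global estimate}

\begin{lemma}\label{th:global}
Let $k$ be a product formula field, $g$ an adelic normalized weight, and $\cZ$ a $k$-algebraic zeros divisor on $\bP^1(\overline{k})$. Then
\begin{gather*}
 \sum_{v\in M_k}N_vI_{g_v}(\cZ/\deg\cZ)\le2h_g(\cZ),
\end{gather*}
and only finitely many terms of the sum are non-zero.
\end{lemma}

\begin{proof}
With the notation of \S\ref{sec:heights}, set $a_i:=m_i/\deg\cZ$ and
\begin{gather*}
 D:=\prod_{i\neq j}(q_i\wedge q_j)^{m_im_j}\in\overline{k}\setminus\{0\}.
\end{gather*}
Every $k$-automorphism of $\overline{k}$ permutes the $q_i$ preserving multiplicities, and so fixes $D$. Hence $D$ is purely inseparable over $k$, and a positive power of $D$ lies in $k^*$. The product formula therefore holds for $D$. By the definition of the chordal distance,
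\begin{gather*}
 I_{g_v}\Bigl(\frac{\cZ}{\deg\cZ}\Bigr)=-\frac{\log|D|_v}{(\deg\cZ)^2}
 +2\sum_ia_i\bigl(g_v(z_i)+(1-a_i)\log\|q_i\|_v\bigr),
\end{gather*}
which vanishes for almost all $v$. Since $\|q_i\|_v\ge1$, replacing $1-a_i$ by $1$ gives an upper bound. Multiply by $N_v$, sum over $v$, and compare with \eqref{eq:height}.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:explicit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem $\ref{th:explicit}$]
Set $\nu:=\cZ/\deg\cZ$. Let $J_v:=I_{g_v}(\nu)+R(\theta)$ for $v\in E_g$, and $J_v:=I_{g_v}(\nu)$ for $v\notin E_g$. Every $J_v$ is non-negative, by Lemma \ref{th:local} in the first case, and by $L\ge0$ and $g_v\equiv0$ in the second. So for every $v\in M_k$, Lemma \ref{th:global} yields
\begin{gather*}
 0\le I_{g_v}(\nu)+R(\theta)\le\sum_{w\in M_k}N_wJ_w+R(\theta)\le B.
\end{gather*}
By \S\ref{sec:test}, we may assume that $\phi$ is smooth. Lemma \ref{th:local} applied to $\pm t\phi$ then gives
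\begin{gather*}
 \left|\int\phi\,\rd(\nu-\mu^g_v)\right|\le\theta\Lip(\phi)_v+\frac{B}{2t}+\frac t2\langle\phi,\phi\rangle_v
 \quad\text{for every }t>0.
\end{gather*}
Taking the infimum over $t$, we obtain \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
Set $\theta:=\theta(\cZ)$ and $M:=\max\{h_g(\cZ),\theta\log\deg\cZ\}$. As $\deg\cZ\ge2$ and $1/\deg\cZ\le\theta\le1$, we have $\theta^2\le\theta\le\frac32M$ and $\theta\log\theta^{-1}\le M$. Hence $R(\theta)\le(3H+3+\kappa)M$, and \eqref{eq:explicit} implies \eqref{eq:main} with
\begin{gather*}
 C=2+\sqrt{2+(N_g+1)(3H+3+\kappa)}.\qedhere
\end{gather*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP05}
M.~Baker and C.~Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no.~61, 3791--3834.

\bibitem{BR10}
M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

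\bibitem{Bilu97}
Y.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{Brauchart}
J.~Brauchart, \emph{Inner product expansions for logarithmic and Riesz $s$-energy}, in: M.~Manskova, Open problems UP24, arXiv:2504.04845.

\bibitem{FR06}
C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361; corrigendum, ibid. \textbf{339} (2007), 799--801.

\bibitem{GV25}
T.~Gauthier and G.~Vigny, \emph{Quantitative equidistribution of periodic points for rational maps}, arXiv:2505.02608.

\bibitem{Lang88}
S.~Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.

\bibitem{Oku16}
Y.~Okuyama, \emph{Algebraic zeros divisors on the projective line having small diagonals and small heights and their application to adelic dynamics}, arXiv:1307.0887 (the version cited here). Published, with ``Effective divisors'' in the title, in Pacific J. Math. \textbf{280} (2016), no.~1.

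\bibitem{Oku17}
Y.~Okuyama, \emph{A Mahler-type estimate of weighted Fekete sums on the Berkovich projective line}, Acta Arith. \textbf{178} (2017), no.~3; arXiv:1602.02984.

\bibitem{SUZ97}
L.~Szpiro, E.~Ullmo, and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{Wagner90}
G.~Wagner, \emph{On means of distances on the surface of a sphere (lower bounds)}, Pacific J. Math. \textbf{144} (1990), 389--398.

\end{thebibliography}

\end{document}
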